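\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{A short proof of a bound on fractional colorings of cubic graphs with large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kardo\v s, Kr\'al' and Volec proved that a cubic graph of sufficiently large girth has a random
independent set that contains each vertex with probability at least $0.4352$. We give a short and
self-contained proof, with the constant $0.4355$. It uses neither a computer nor the differential
equation method, and its numerical part consists of two polynomial inequalities in one variable.
\end{abstract}

\section{Introduction}
\label{sect-intro}

A graph is {\em cubic} if all its degrees equal three and {\em subcubic} if none exceeds three.
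Its {\em girth} is the minimum length of a cycle in it, and a set of its vertices is
{\em independent} if it spans no edge. The {\em fractional chromatic number} of a graph is the least
$c$ for which some random independent set contains every vertex with probability at least $1/c$.

Shearer~\cite{shearer} showed that $n$-vertex cubic graphs of large girth have independent sets of size
$0.4139n$, and Hoppen~\cite{hoppen} raised this to $0.4328n$. Kardo\v s, Kr\'al' and Volec~\cite{kkv}
obtained a random independent set containing each vertex with probability at least $0.4352$, which
bounds the fractional chromatic number by $2.2978$. Their theorem is the subject of this paper.
In the opposite direction, Balogh, Kostochka and Liu~\cite{bkl} showed that the constant cannot exceed $0.454$.

\subsection{Earlier proofs}

The proof in~\cite{kkv} iterates a large system of recurrences on a computer for $307449$ rounds.
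A single round may process arbitrarily long paths, so a further construction is needed to pass from
the infinite tree to finite graphs.

Three later papers reach or surpass the constant $0.4352$.
Cs\'oka, Gerencs\'er, Harangi and Vir\'ag~\cite{cghv} obtained $0.4361$ from Gaussian wave functions
and integrals evaluated by computer; without a computer they obtained $0.43$.
Hoppen and Wormald~\cite[Theorem~9.1]{hw} obtained the closed form
$3+\frac32\log2-\frac{15}2\sqrt2\arctan(\sqrt2/4)=0.435206\ldots$, and they reached $0.43757$ numerically.
Both results are applications of their general theory, which transfers the differential equation method
from random regular graphs to graphs of large girth.
Cs\'oka~\cite{csoka} combined that theory with contractions at vertices of degree two and reached $0.44533$
by solving differential equations numerically. We do not improve on the best of these constants.
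Our aim is a proof that needs no general theory and can be checked in full by hand.

\subsection{Origin of the ideas}

The closest earlier work is~\cite{csoka}. From it we take the plan of deleting vertices of high degree
and contracting the resulting vertices of degree two with their neighbors. The contraction itself is a
standard reduction, known as folding~\cite{ckj}. Working in many small rounds and proving an independence
lemma on the tree goes back to Lauer and Wormald~\cite{lw}, and was continued in~\cite{hoppen,kkv}.

The simplification comes from two changes. First, a vertex that we give up is not deleted at once.
It is split into leaves, and these are removed slowly over the following rounds. Thus no step sets off a
chain reaction, every round has bounded range, and two numbers describe the remaining graph exactly.
Second, we do not compute how these two numbers evolve. We force them to stay on an explicit curve, and
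we bound the size of the independent set by an explicit potential.

\section{Structure of the proof}

We prove the main theorem of~\cite{kkv} with a slightly larger constant.

\begin{theorem}
\label{thm-main}
There is an integer $g$ with the following property. Every cubic graph of girth at least $g$ has a random
independent set that contains each vertex with probability at least $0.4355$.
\end{theorem}

Section~\ref{sect-procedure} defines a procedure whose output has one vertex for each {\em pivot}
that it meets. Section~\ref{sect-tree} estimates the density of pivots in the infinite cubic tree.
Section~\ref{sect-girth} deduces the theorem and the following corollaries.

\begin{corollary}
\label{cor-frac}
Every $n$-vertex subcubic graph of sufficiently large girth has fractional chromatic number at most $2.2963$
and has an independent set of size at least $0.4355n$.
\end{corollary}

\begin{corollary}
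\label{cor-cut}
Every cubic graph of sufficiently large girth has a cut containing at least $87.1\%$ of its edges.
\end{corollary}

\section{Description of the randomized procedure}
\label{sect-procedure}

The parameters are an integer $K$ and probabilities $\pi_1,\dots,\pi_K$ and $\rho_0,\dots,\rho_K$.
The input is a cubic graph $G$ of girth greater than $3^{K+1}$, possibly infinite.
We construct graphs $G_0,\dots,G_K$ in which every vertex is either {\em white} and of degree three or four,
or {\em blue} and of degree one. Only white vertices are candidates for the independent set.
To {\em discard} a white vertex means to replace it by blue leaves, one on each of its edges.
Isolated blue vertices are dropped whenever they appear. All random choices are independent.

To obtain $G_0$, color all vertices of $G$ white and discard each with probability $\rho_0$.
Round $k$ turns $G_{k-1}$ into $G_k$ in three steps.

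\begin{description}
\item[Step 1.] Make each blue vertex {\em active} with probability $\pi_k$, and delete the active vertices.
Let $H_k$ be the resulting graph. A white vertex of degree at most two in $H_k$ is {\em low}.
A low vertex of degree two with no low neighbor is a {\em pivot}.
\item[Step 2.] Call a pivot $v$ {\em foldable} if its two neighbors $u$ and $w$ are white, have degree three,
and have no low neighbor other than $v$. For each foldable pivot, contract the path $uvw$ to a white vertex of
degree four, which keeps the name $v$. Delete all the other low vertices, and discard every remaining white
vertex that loses an edge in this deletion.
\item[Step 3.] Discard each white vertex of degree four with probability $\rho_k$.
\end{description}

The paths contracted in Step~2 are disjoint, and none of their vertices is adjacent to a deleted vertex.
An edge of $H_k$ survives Step~2 exactly when neither of its ends is low. A round divides the girth by at most
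three, so no loops, multiple edges or triangles arise.

The output is built backwards. Let $I_K=\emptyset$. To obtain $I_{k-1}$ from $I_k$, do the following for each pivot
$v$ of $H_k$. If $v\in I_k$ (so $v$ was foldable), replace $v$ by its two neighbors in $H_k$. Otherwise, add $v$.

\begin{lemma}
\label{lem-output}
The set $I_0$ is independent in $G$. If $G$ is finite, then $|I_0|$ is the total number of pivots in $H_1,\dots,H_K$.
\end{lemma}

\begin{proof}
Suppose that $I_k$ is an independent set of white vertices of $G_k$, and let $J$ be the set obtained from it by
making only the replacements. The vertices of $J$ are white and not low in $H_k$. An edge between two of them would
survive Step~2 and join two vertices of $I_k$, so $J$ is independent. A pivot $v\notin I_k$ has no neighbor in $J$,
because each of its neighbors is blue, is discarded, or is contracted into $v$. No two pivots are adjacent.
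Hence $I_{k-1}$ is an independent set of white vertices of $H_k$. It is also independent in $G_{k-1}$, since Step~1
deletes only blue vertices. Finally, each pivot increases the size of the set by one.
\end{proof}

\section{Analysis for infinite cubic trees}
\label{sect-tree}

In this section $G$ is the infinite cubic tree. Each edge of $G_k$ or $H_k$ is an edge of $G$, and we regard it as
a pair of half-edges. Let $m_k$ be the probability that a given edge of $G$ is present in $G_k$. Let $x_k$ be the
probability that a given half-edge is present in $H_k$ and is incident with a pivot. By symmetry, neither number
depends on the choice made. Our goal is to make $\frac32\sum_k x_k$ at least $0.4355$.

\subsection{Independence lemma}

The {\em type} of a vertex consists of its color and its degree. For a distribution $\mu$ on types,
a {\em $\mu$-branch} is the following Galton--Watson tree. Its root hangs from an edge and has a type drawn
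from $\mu$. If this type has degree $d$, then $d-1$ independent $\mu$-branches hang from the root.
We say that a graph produced by the procedure {\em has law $\mu$} if, for every edge $e$ of $G$ and conditioned on
$e$ being present, the trees hanging from the two ends of $e$ are independent $\mu$-branches.
If the only types that occur are white of degree three, white of degree four and blue, with probabilities
$a$, $b$ and $1-a-b$, then we write $(a,b)$ for $\mu$.

Viewed from $e$, discarding a vertex turns it into a blue leaf and cuts off everything below it.
Therefore $G_0$ has law $(1-\rho_0,0)$, and Step~3 changes the law $(a,b)$ to $(a,(1-\rho_k)b)$.
For the other two steps, call a vertex {\em marked} if it is active (in Step~1) or low (in Step~2).
Call a branch {\em quiet} if its root is not marked.

\begin{lemma}[Independence Lemma]
\label{lem-indep}
If the graph has law $\mu$ before Step~1 or Step~2, then it has law $\nu$ after this step, where $\nu$ is the
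distribution of the new type of the root of a $\mu$-branch conditioned to be quiet.
\end{lemma}

\begin{proof}
An edge $e$ survives the step exactly when both branches at $e$ are quiet. Conditioned on this, they are
independent quiet branches. The step transforms each of them without reference to the other, by a map $F$ that
is the same for all surviving edges.

Let $B$ be a quiet branch. We find the root of $F(B)$ by revealing the type of the root of $B$ and which of its
children are marked. In Step~2, if the root is white of degree three and has exactly one marked child $v$,
we also test whether $v$ is foldable. For this we reveal the type of $v$; if $v$ has degree two, the type of its
child $w$; and if $w$ is white of degree three, which children of $w$ are marked.

Each edge going down from the root of $F(B)$ leads to a branch of $B$ about which we have learned only that it is
quiet. Given all that was revealed, these branches are therefore independent quiet branches, and their images
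under $F$ are the branches hanging from the root of $F(B)$. This is the recursion that defines a $\nu$-branch.
\end{proof}

\subsection{Recurrence relations}

\begin{lemma}
\label{lem-rec}
Suppose that $G_{k-1}$ has law $(a,b)$ and that $\pi_k=\eps/(1-a-b)$, where $0<\eps\le\min\{1/2,\,1-a-b\}$.
Then the graph obtained in Step~2 of round $k$ has a law $(\bar a,\bar b)$, and
\begin{align*}
\bar a&=a+\eps(3b-a-2a^2)+O(\eps^2), & m_k&=m_{k-1}\bigl(1-\eps(2+4a)+O(\eps^2)\bigr),\\
\bar b&=b+\eps(4a^3-2b-4ab)+O(\eps^2), & x_k&=m_{k-1}\bigl(2\eps a+O(\eps^2)\bigr),
\end{align*}
where the implied constants are absolute.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem-indep} twice. In Step~1, the root of a branch is active with probability $\eps$.
So a white root loses each of its children independently with probability $\eps$. After dividing by the probability
$1-\eps$ of being quiet, we find that in the law of $H_k$ the root is white of degree $i$ with probability $p_i$, where
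\[
p_4=b(1-\eps)^2,\quad p_3=(a+3b\eps)(1-\eps),\quad p_2=2a\eps+3b\eps^2,\quad p_1=O(\eps^2).
\]
The root is not low with probability $q=1-p_1-p_2=1-2a\eps+O(\eps^2)$.

In Step~2, a white root of a quiet branch keeps its type if none of its children is low. It becomes part of a new
vertex of degree four if it has degree three and one of its two children is a foldable pivot; before conditioning,
this has probability $p_3\cdot 2q\cdot p_2\cdot p_3q^2$. In all other cases the new root is blue.
Dividing by $q$, we get
\[
\bar a=p_3\,q\qquad\mbox{and}\qquad \bar b=(p_4+2p_2p_3^2)\,q^2 .
\]
An edge of $G_{k-1}$ survives Step~1 with probability $(1-\eps)^2$. Given this, it survives Step~2 with probability
$q^2$, and a specified end of it is a pivot with probability $p_2q^2$. Thus
\[
m_k=m_{k-1}(1-\eps)^2q^2\qquad\mbox{and}\qquad x_k=m_{k-1}(1-\eps)^2p_2\,q^2 .
\]
Expanding the last four formulas in $\eps$ proves the lemma.
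\end{proof}

We describe a law $(a,b)$ by the coordinates $y=1/a-1$ and $z=b/a^2$.
For $0\le y\le4$ and small $\eps$, the first three relations of Lemma~\ref{lem-rec} become
\begin{equation}
\label{eq-yz}
\begin{split}
\bar y&=y+\eps(3+y-3z)+O(\eps^2),\\
\bar z&=z+\eps a(4-6z^2)+O(\eps^2),\\
m_k&=m_{k-1}\bigl(1-2\eps a(3+y)+O(\eps^2)\bigr).
\end{split}
\end{equation}

\subsection{Choosing the parameters}

Step~3 lets us decrease $z$ as we please without changing $y$ or $m_k$. We use it to keep $(y,z)$ just below the
graph of the function
\[
\phi(y)=\frac{4y(1+y)}{4+7y^2}.
\]
For $y\ge0$ we have $0\le\phi(y)\le y(1+y)$, and $\phi(y)<1$ because $3y^2-4y+4>0$.
The first inequality of the next lemma will let us follow this curve. The second will show that the pivots pay for
the decrease of a potential.

\begin{lemma}
\label{lem-poly}
For every $y\ge0$, the function $\phi=\phi(y)$ satisfies
\begin{align}
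4-6\phi^2-(1+y)(3+y-3\phi)\,\phi'&>0,\label{eq-A}\\
25-2(3+y)(3.63-y)-(1+y)(3+y-3\phi)&>0.\label{eq-B}
\end{align}
\end{lemma}

\begin{proof}
Let $Q=4+7y^2$. Then $\phi'=4(4+8y-7y^2)/Q^2$ and $3+y-3\phi=(12-8y+9y^2+7y^3)/Q$.
The left side of~(\ref{eq-A}), multiplied by $Q^3/4$, equals
\begin{align*}
&16-112y+288y^2-236y^3+175y^4-280y^5+224y^6\\
&\qquad=4(2-7y+4y^2)^2+4y^2(7-3y+4y^2)+y^4(95-280y+224y^2).
\end{align*}
This is positive, since the last two quadratics have negative discriminants.
The left side of~(\ref{eq-B}) is $0.22-5.26y+y^2+3(1+y)\phi$. Multiplied by $100Q$, it equals
\begin{align*}
&88-904y+2954y^2-2482y^3+700y^4\\
&\qquad=(9-50y+25y^2)^2+(1-2y)^2+6+18y^3+75y^4>0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{lem-total}
The parameters of the procedure can be chosen so that $\frac32\sum_{k=1}^K x_k\ge0.4355$.
\end{lemma}

\begin{proof}
Let $0<y_0\le1/1200$, $\eta=\phi(y_0)$ and $\psi=\phi-\eta$. The function $\phi$ vanishes at $0$, increases near $0$
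and is positive on $(0,4]$. Hence we can fix $y_0$ so small that $\psi\ge0$ on $[y_0,4]$ and that, by compactness,
(\ref{eq-A}) and~(\ref{eq-B}) hold on $[0,4]$ with $\psi$ in place of $\phi$. Their left sides are then bounded
below on $[0,4]$ by a positive constant. Next, fix $\eps>0$ sufficiently small in terms of $y_0$.

We arrange that the law of each $G_k$ has coordinates $(y_k,\psi(y_k))$ with $y_0\le y_k\le4$, and we follow the potential
\[
V_k=\tfrac{3}{25}\,m_k\,(3.63-y_k).
\]
For $k=0$ we take $\rho_0=y_0/(1+y_0)$. Then $G_0$ has coordinates $(y_0,0)=(y_0,\psi(y_0))$, and $m_0=1$.

Suppose that the first $k-1$ rounds have been specified and that $y=y_{k-1}<3.63$. Let $(a,b)$ be the law of
$G_{k-1}$, and write $\psi$ for $\psi(y)$. Then $a\ge1/5$ and
\[
1-a-b=a^2\bigl(y(1+y)-\psi\bigr)\ge\eta/25\ge\eps,
\]
so we may take $\pi_k=\eps/(1-a-b)$ and use~(\ref{eq-yz}) with $z=\psi$. Put $y_k=\bar y$.
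Since $3+y-3\psi>3\eta$ and $\eps$ is small, we have $y+\eta\eps\le y_k\le4$.
By Taylor's formula and~(\ref{eq-A}),
\[
\bar z-\psi(y_k)=\eps a\bigl[4-6\psi^2-(1+y)(3+y-3\psi)\,\psi'\bigr]+O(\eps^2)>0 .
\]
We may therefore take $\rho_k=1-\psi(y_k)/\bar z$, and then $G_k$ has coordinates $(y_k,\psi(y_k))$.
By Lemma~\ref{lem-rec}, (\ref{eq-yz}) and~(\ref{eq-B}),
\begin{multline*}
\tfrac32x_k+V_k-V_{k-1}\\
=\tfrac{3}{25}\,m_{k-1}\,\eps a\bigl[25-2(3+y)(3.63-y)-(1+y)(3+y-3\psi)+O(\eps)\bigr]\ge0 .
\end{multline*}
All the error terms are uniform in $y$, so the same $\eps$ serves in every round.

Each round increases $y_k$ by at least $\eta\eps$, so there is a first $K$ with $y_K\ge3.63$. Then $V_K\le0$, and
summing the last inequality over $k$ gives
\[
\tfrac32\sum_{k=1}^K x_k\ge V_0=0.4356-0.12\,y_0\ge0.4355.\qedhere
\]
\end{proof}

\section{High-girth graphs}
\label{sect-girth}

The procedure applies to finite graphs without any change.

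\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix the parameters given by Lemma~\ref{lem-total}. Each white vertex of $G_k$ is a named vertex of $G$, and each blue
vertex is specified by a half-edge of $G$. So all random choices can be made in advance, using independent coins
placed on the vertices and half-edges of $G$.

By induction, a white vertex of $G_k$ arises by contracting a subtree of $G$ with at most $3^k$ vertices.
Each step of the procedure, including the passage from $I_k$ to $I_{k-1}$, looks only a bounded distance in the
current graph, and hence only a bounded distance in $G$. Consequently, there is an $r=r(K)$ such that the ball of
radius $r$ around a vertex $v$ of $G$, together with its coins, determines whether $v\in I_0$. It also determines,
for each $k$, which half-edges of $G$ at $v$ are incident with pivots in $H_k$.

Let $g>\max\{2r+1,3^{K+1}\}$, and let $G$ be an $n$-vertex cubic graph of girth at least $g$. Every ball of radius $r$
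in $G$ is isomorphic to a ball in the infinite cubic tree, so these events have the same probabilities as in the tree.
In particular, all vertices of $G$ lie in $I_0$ with the same probability $p$, and each of the $3n$ half-edges is
incident with a pivot of $H_k$ with probability $x_k$. A pivot is incident with two half-edges, so
Lemma~\ref{lem-output} gives
\[
pn=\mathbf{E}\,|I_0|=\sum_{k=1}^K\frac{3nx_k}{2}\ge0.4355\,n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor-frac} and~\ref{cor-cut}]
Finite cubic graphs of arbitrarily large girth exist~\cite{es}, so the proof above shows that a vertex of the infinite
cubic tree lies in $I_0$ with probability $p\ge0.4355$. Given a subcubic graph of girth at least $g$, make it cubic by
attaching infinite binary trees, run the procedure, and restrict $I_0$ to the original vertices. Each of them is chosen
with probability $p$. Since $1/0.4355<2.2963$, Corollary~\ref{cor-frac} follows. In an $n$-vertex cubic graph, the edges
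leaving an independent set of size at least $0.4355n$ form a cut of size at least $0.871\cdot 3n/2$.
\end{proof}

\section{Conclusion}

The curve $\phi$ and the potential were chosen to keep Lemma~\ref{lem-poly} short, and they are not optimal.
The procedure itself is also wasteful, since it gives up whenever a contraction would create a vertex of degree five
or six. Keeping such vertices, as in~\cite{csoka}, would add a coordinate for each new degree. It would be interesting
to know whether a curve and a potential simple enough to check by hand can then certify a constant above $0.44$.

\end{document}
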